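\documentclass[a4paper,twoside,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\ord}{ord}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ph}{\varphi}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}
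\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newenvironment{pro}[1][Proof]{{\it #1:} }{\hfill $\square$\par\smallskip}
\numberwithin{equation}{section}

\begin{document}

\title[Divisible elements in Brauer groups of function fields]{Divisible elements in Brauer groups of function fields: \\ On a problem of Fein, Schacher and Sonn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quotation}
\noindent \small {\bf Abstract} --- We classify, as abstract groups, the Brauer groups of the function fields of curves over global fields of positive characteristic. Their Ulm length can exceed $\omega 2$, and the part beyond $\omega 2$ is a close relative of the Tate--Shafarevich group.
\end{quotation}

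\setcounter{tocdepth}{1} {\scriptsize \tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent Let $k$ be a global field and let $K/k$ be a function field in one variable, by which we mean a finitely generated regular extension of transcendence degree $1$. We ask for the isomorphism type of the countable torsion group $\Br(K)$. By Ulm's theorem, this amounts to understanding, for each prime $p$, the transfinite chain
\[
B \supseteq pB \supseteq \dots \supseteq p^\omega B = \bigcap_n p^n B \supseteq p^{\omega+1}B \supseteq \dots \supseteq p^{\omega 2}B = \bigcap_n p^{\omega+n}B \supseteq \dots
\]
in the $p$-primary part $B = \Br(K)\{p\}$. The chain ends at the maximal divisible subgroup $\Div(B)$, and the ordinal at which it arrives there is the Ulm length of $B$.

For $K = k(t)$ the problem was solved by Fein, Schacher and Sonn, see \cite{FSS79}, \cite{FS81} and \cite{Sonn}. In this case the Ulm length is $\omega 2$ for every $p$ other than the characteristic. The problem for arbitrary $K$ was taken up in \cite{FS86} and, for fields of genus zero, in \cite{FSS88}. Its difficulty lies at the end of the chain: one has to decide whether $p^{\omega 2}B = \Div(B)$, and with that, whether $\Br(K)$ is always isomorphic to $\Br(k(t))$. To our knowledge the quotient $p^{\omega 2}B/\Div(B)$ has not been determined, and no field $K$ is on record for which it is non-zero.

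\smallskip

We solve the problem when $k$ has characteristic $\ell > 0$, and both questions turn out to have a negative answer. The field $K$ is then the function field of a smooth projective surface $X$ over the field of constants $\bF$ of $k$. With $G = \Gal(\ov{\bF}/\bF)$ and $\ov X = X \times_\bF \ov\bF$ we set, for $p \neq \ell$,
\[
\Gamma_p(K) = \Br(\ov X)\{p\}^G \big/ \Div\big(\Br(\ov X)\{p\}^G\big).
\]
This is a finite group which depends only on $K$. Corollary~\ref{cor:rational} and Corollary~\ref{cor:unbounded} give the following.

\begin{thmA}
Let $k$ be a global field of characteristic $\ell>0$.
\begin{enumerate}
\item A function field in one variable $K/k$ satisfies $\Br(K) \cong \Br(k(t))$ if and only if $\Gamma_p(K) = 0$ for all $p \neq \ell$.
\item For each prime $p \neq \ell$, there are infinitely many $K/k$ whose groups $\Br(K)\{p\}$ are pairwise non-isomorphic and of Ulm length greater than $\omega 2$.
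\end{enumerate}
\end{thmA}

If $K = k(C)$ for a smooth projective curve $C$ with a rational point and Jacobian $J$, then
\[
\Gamma_p(K) \cong \Sha(J/k)\{p\}/\Div\big(\Sha(J/k)\{p\}\big)
\]
outside a finite set of primes that can be read off from the N\'eron--Severi group of $\ov X$, see Corollary~\ref{cor:sha}. At these primes the abstract group $\Br(K)$ therefore determines the reduced part of the Tate--Shafarevich group. An explicit case over $\bF_2$ is worked out in Section~\S\ref{sec:example}.

\smallskip

Part (1) of Theorem A is a special case of a complete classification, proved as Theorem~\ref{thm:classification}.

\begin{thmB}
Let $K$ and $K'$ be finitely generated fields of positive characteristic and transcendence degree $2$, whose fields of constants have $\ell^f$ and $\ell'^{f'}$ elements, with $\ell$ and $\ell'$ prime. Then $\Br(K) \cong \Br(K')$ if and only if
\begin{enumerate}
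\item[(i)] $\ell = \ell'$ and $f/f' \in \ell^{\bZ}$, and
\item[(ii)] $\Gamma_p(K) \cong \Gamma_p(K')$ for all $p \neq \ell$.
\end{enumerate}
\end{thmB}

Behind the classification stands a description of the subgroups $p^\omega B$ and $p^{\omega 2}B$ themselves. Along each integral curve $Y \subset X$, a class $\alpha \in B$ has a residue $\partial_Y\alpha$, which is a character of the absolute Galois group of the global field $\bF(Y)$. We call such a character \textbf{constant} if it is split by an extension of the field of constants.

\begin{thmC}
Let $p \neq \ell$ and $B = \Br(K)\{p\}$.
\begin{enumerate}
\item A class lies in $p^\omega B$ if and only if all its residues are everywhere unramified characters.
\item A class lies in $p^{\omega 2} B$ if and only if all its residues are constant.
\item Restriction to $\ov X$ induces an isomorphism $p^{\omega 2}B/\Div(B) \cong \Gamma_p(K)$.
\end{enumerate}
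\end{thmC}

This is Theorem~\ref{thm:ulmsubgroups}. Its main content is part (2). There we have to divide a class by $p^n$ while keeping the residues unramified, and this is the task of Section~\S\ref{sec:removing}.

Part (1) comes from a \textbf{local--to--global principle for divisibility} in $\Br(K)$, proved as Corollary~\ref{cor:localglobal}. For a place $y$ of $\bF(Y)$, the ramification $\partial_y \partial_Y \alpha$ of the residue lies in a finite cyclic group $C_{(Y,y)}$, see Section~\S\ref{sec:flags}.

\begin{thmD}
Let $p \neq \ell$. A class $\alpha \in \Br(K)\{p\}$ is divisible by $p^n$ if and only if
\[
\partial_y\partial_Y \alpha \in p^n C_{(Y,y)} \qquad \text{for all pairs } (Y,y).
\]
\end{thmD}

As in the treatment of Cassels' divisibility question for Weil--Ch\^atelet groups by \c{C}iperiani and Stix, see \cite{CS} \S4.1, we show that the obstruction to divisibility lies in a group that satisfies a Hasse principle. Here the group is $\rH^3(K,\mu_{p^n})$. We deduce its Hasse principle from the known one for $\rH^3(K,\mu_{p^n}^{\otimes 2})$, which is due to Colliot-Th\'el\`ene, Sansuc and Soul\'e and to Kato.

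\smallskip

The Ulm invariants below $\omega 2$ are the subject of the papers quoted above. We compute them in Proposition~\ref{prop:lower} to keep the classification self-contained, and we make no claim of novelty for that step. Curves over number fields are not treated. Our description of $\Div(B)$ rests on the fact that, for $p \neq \ell$, the only $\bZ_p$-extension of a global function field is the constant one, and this has no counterpart in characteristic $0$.

\subsection{Notation}

\subsubsection{} Throughout, $\bF$ is a finite field with $q$ elements and characteristic $\ell$, and $G = \Gal(\ov\bF/\bF)$. Unless stated otherwise, $p$ is a prime different from $\ell$. By $X$ we denote a smooth, projective, geometrically connected surface over $\bF$, and $K = \bF(X)$ and $\ov K = K\ov\bF$. By resolution of singularities for surfaces, every field in Theorem B is of this form. The letter $Y$ stands for an integral curve on $X$.

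\subsubsection{} For an abelian group $M$, we write $M[n]$ for the $n$-torsion, $M\{p\}$ for the $p$-primary torsion, and $\Div(M)$ for the maximal divisible subgroup. For an ordinal $\lambda$ the subgroup $p^\lambda M$ is defined by $p^{\lambda+1}M = p(p^\lambda M)$, and by intersection at limit ordinals. The \textbf{Ulm invariants} of a $p$-primary group $M$ are
\[
U_\lambda(M) = \dim_{\bF_p} (p^\lambda M)[p]\big/(p^{\lambda+1}M)[p].
\]
They are additive in direct sums. Ulm's theorem \cite{Kaplansky} says that a countable $p$-primary group $M$ is determined up to isomorphism by the $U_\lambda(M)$ and the \textbf{divisible rank} $\dim_{\bF_p} \Div(M)[p]$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reminder on the cohomology of surfaces}

\subsection{Residues} \label{sec:residues}
Let $M$ be a discrete $p$-primary torsion $G$-module. A discrete valuation of a field $L \supseteq \bF$ with residue field $\kappa$ gives rise to residue maps
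\[
\partial : \rH^i(L,M) \to \rH^{i-1}(\kappa,M(-1)).
\]
They are compatible with corestriction and, up to sign, with connecting homomorphisms. Let $N = p^n$ and write $(f) \in \rH^1(L,\mu_N)$ for the Kummer class of $f \in L^\ast$. An element $c \in \rH^0(L,\bZ/N\bZ(-1))$ yields a character $c\cdot(f) \in \rH^1(L,\bZ/N\bZ)$ with residue $\ord(f)\, c$. For $\chi \in \rH^1(L,\bZ/N\bZ)$ we have
\begin{equation} \label{eq:cupresidue}
\partial\big((f) \cup \chi\big) = \begin{cases} \ord(f) \, \chi|_\kappa & \text{if $\chi$ is unramified,} \\ -\partial\chi \cdot (f|_\kappa) & \text{if $f$ is a unit.} \end{cases}
\end{equation}

\subsection{Flags and the incidence graph} \label{sec:flags}
A \textbf{flag} on $X$ is a pair $e = (Y,y)$ where $y$ is a closed point of the normalization of $Y$. We write $\bF(e) = \bF(y)$, and $x(e)$ for the image of $y$ in $X$. The double residue at $e$ is
\[
\partial_e = \partial_y \partial_Y : \rH^i(K,M) \to \rH^{i-2}(\bF(e),M(-2)).
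\]
A given class $\alpha$ has only finitely many non-zero double residues. At each closed point $x \in X$ they satisfy the reciprocity law
\begin{equation} \label{eq:reciprocity}
\sum_{x(e) = x} \cores_{\bF(e)/\bF(x)} (\partial_e \alpha) = 0,
\end{equation}
see \cite{Kato} \S1. On $\Br(K)\{p\} = \rH^2(K,\mu_{p^\infty})$ the map $\partial_e$ takes values in
\[
C_e = \rH^0(\bF(e),\bQ_p/\bZ_p(-1)),
\]
a cyclic group whose order is the $p$-part of $|\bF(e)|-1$.

\smallskip

The vertices of the \textbf{incidence graph} $\cG_X$ are the integral curves and the closed points of $X$. Its edges are the flags, where $e = (Y,y)$ leads from $Y$ to $x(e)$. For an oriented graph $\cG$ we denote by $Z_1(\cG) \subseteq C_1(\cG)$ the groups of integral $1$-cycles and $1$-chains.

\begin{prop} \label{prop:kato}
Let $M$ be a finite $p$-primary $G$-module such that $G$ acts trivially on $M(-2)$. Then the double residues, evaluated at the Frobenius elements of the fields $\bF(e)$, give an isomorphism
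\[
\rH^3(K,M) \cong Z_1(\cG_X) \otimes M(-2) \subseteq C_1(\cG_X) \otimes M(-2).
\]
\end{prop}
\begin{pro}
It suffices to treat $M = \mu_N^{\otimes 2}$. By \cite{CTSS}, see also \cite{Kato} Theorem (0.7), the sequence
\[
0 \to \rH^3(K,\mu_N^{\otimes 2}) \to \bigoplus_Y \Br(\bF(Y))[N] \to \bigoplus_x \bZ/N\bZ
\]
is exact. The last map adds up the local invariants at the flags above $x$. By class field theory $\Br(\bF(Y))[N]$ is the kernel of the sum map $\bigoplus_y \bZ/N\bZ \to \bZ/N\bZ$. Hence $\rH^3(K,\mu_N^{\otimes 2})$ is the group of $1$-chains modulo $N$ whose boundary vanishes at both kinds of vertices.
\end{pro}

\subsection{Curves through given points}
We shall use the following theorem of Gabber \cite{Gabber} and Poonen \cite{Poonen} \S3.

\begin{prop} \label{prop:bertini}
On a smooth, projective, geometrically connected variety of positive dimension over a finite field, every finite set of closed points lies on a smooth, projective, geometrically connected curve. \hfill $\square$
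\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Galois action on the incidence graph} \label{sec:graph}

In this section we show that the injectivity in Proposition~\ref{prop:kato} needs no hypothesis on the action of $G$.

\begin{thm} \label{thm:hasse}
For every finite $p$-primary $G$-module $M$, the map
\[
(\partial_e) : \rH^3(K,M) \to \bigoplus_e \rH^1(\bF(e),M(-2))
\]
is injective.
\end{thm}

We will pass to coinvariants in Proposition~\ref{prop:kato}. The next two lemmas explain why this preserves injectivity.

\subsection{Fixed subgraphs}

\begin{lem} \label{lem:summand}
Let a finite group $\Delta$ act on an oriented graph $\cG$, preserving the orientation. Assume that for every subgroup $\Delta_1 \subseteq \Delta$ the fixed subgraph $\cG^{\Delta_1}$ is non-empty and connected. Then $Z_1(\cG)$ is a direct summand of the $\Delta$-module $C_1(\cG)$.
\end{lem}
\begin{pro}
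Let $b : C_1(\cG) \to C_0(\cG)$ be the boundary map and let $v_0$ be a vertex fixed by $\Delta$. For one vertex $v$ in each orbit, choose a chain $h(v)$ with boundary $v - v_0$ inside the subgraph fixed by the stabilizer of $v$. The rule $h(\sigma v) = \sigma h(v)$ defines a $\Delta$-linear map $h : C_0(\cG) \to C_1(\cG)$ with $bhb = b$. Therefore $1 - hb$ is a $\Delta$-linear retraction onto $Z_1(\cG)$.
\end{pro}

\begin{lem} \label{lem:fixedconnected}
Let $\bF'/\bF$ be a finite extension and $X' = X \times_\bF \bF'$. Then the action of $\Delta = \Gal(\bF'/\bF)$ on $\cG_{X'}$ satisfies the assumption of Lemma~\ref{lem:summand}.
\end{lem}
\begin{pro}
After replacing $\bF$ by the fixed field of $\Delta_1$ we may assume $\Delta_1 = \Delta$. The fixed vertices and edges of $\cG_{X'}$ correspond to
\begin{itemize}
\item the closed points of $X$ of degree prime to $|\Delta|$,
\item the curves $Y \subset X$ whose field of constants has degree prime to $|\Delta|$, and
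\item the flags $e$ on $X$ with $[\bF(e):\bF]$ prime to $|\Delta|$.
\end{itemize}
There are curves of this kind by Proposition~\ref{prop:bertini}. By the Weil bounds, the normalization of such a curve has closed points of every large degree over its field of constants. Thus each fixed curve is joined to a fixed point by a fixed edge. Two fixed points lie on a common smooth geometrically connected curve by Proposition~\ref{prop:bertini}, and the two resulting edges are fixed.
\end{pro}

\subsection{Proof of Theorem~\ref{thm:hasse}}
Choose $\bF'$ such that $\Gal(\ov\bF/\bF')$ acts trivially on $M(-2)$, and let $K' = K\bF'$. With $e'$ ranging over the flags of $X'$ we have a commutative diagram
\[
\xymatrix@M+1ex@R-1ex{
\rH^3(K',M)_\Delta \ar[r] \ar[d]_{\cores} & \Big(\bigoplus_{e'} \rH^1(\bF(e'),M(-2))\Big)_\Delta \ar[d]^{\cores} \\
\rH^3(K,M) \ar[r] & \bigoplus_e \rH^1(\bF(e),M(-2)).}
\]
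The fields $K$ and $\bF(e)$ have $p$-cohomological dimension $3$ and $1$, and in the top degree corestriction is an isomorphism on coinvariants, see \cite{NSW} (3.3.11). So both vertical maps are bijective. By Proposition~\ref{prop:kato}, the upper map arises from $Z_1(\cG_{X'}) \subseteq C_1(\cG_{X'})$ by applying the additive functor $(- \otimes M(-2))_\Delta$. It is split injective by Lemma~\ref{lem:summand} and Lemma~\ref{lem:fixedconnected}. \hfill $\square$

\subsection{A local--global principle for divisibility}
Theorem D is now immediate.

\begin{cor} \label{cor:localglobal}
A class $\alpha \in \Br(K)\{p\}$ is divisible by $N = p^n$ if and only if $\partial_e \alpha \in N C_e$ for all flags $e$ on $X$.
\end{cor}
\begin{pro}
The condition is clearly necessary. The sequence $0 \to \mu_N \to \mu_{p^\infty} \xrightarrow{N} \mu_{p^\infty} \to 0$ gives a diagram with exact rows that commutes up to sign:
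\[
\xymatrix@M+1ex@R-2ex{
\Br(K)\{p\} \ar[r]^{N} \ar[d] & \Br(K)\{p\} \ar[r]^{\delta} \ar[d] & \rH^3(K,\mu_N) \ar[d] \\
C_e \ar[r]^{N} & C_e \ar[r] & \rH^1(\bF(e),\bZ/N\bZ(-1)).}
\]
If the condition holds, then all double residues of $\delta(\alpha)$ vanish, so $\delta(\alpha) = 0$ by Theorem~\ref{thm:hasse}.
\end{pro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Removing the ramification of the residues} \label{sec:removing}

In this section $N = p^n > 1$ and $\Lambda = \bZ/N\bZ$. We do not assume that $\bF$ contains the $N$-th roots of unity.

\subsection{Balanced systems of characters}
A \textbf{system} on $X$ is an element
\[
z = (z_Y) \in \bigoplus_Y \rH^1(\bF(Y),\Lambda).
\]
Its support is the reduced union of the curves $Y$ with $z_Y \neq 0$. For a flag $e = (Y,y)$ we put $\partial_e z = \partial_y z_Y$, and we let $\Sigma(z)$ be the finite set of all points $x(e)$ with $\partial_e z \neq 0$. The system is \textbf{balanced} if the $\partial_e z$ satisfy \eqref{eq:reciprocity} at every closed point of $X$. For example, the residues $\partial\gamma = (\partial_Y\gamma)$ of a class $\gamma \in \Br(K)[N] = \rH^2(K,\mu_N)$ form a balanced system. Note that a smooth point $x$ of the support of a balanced system $z$ never lies in $\Sigma(z)$, since only one flag, with residue field $\bF(x)$, contributes to \eqref{eq:reciprocity}.

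\begin{thm} \label{thm:removing}
Let $z$ be a balanced system whose support has strict normal crossings. Then there is $\gamma \in \Br(K)[N]$ with
\[
\partial_e \gamma = \partial_e z \qquad \text{for all flags $e$ on $X$.}
\]
\end{thm}

The plan is to extend the $z_Y$ to a single character of $K$, and then to move the support within a linear system to a curve that is smooth wherever it meets the branch locus of this character. For this the branch locus must be smooth at the points of $\Sigma(z)$, which leads to the following condition. It is akin to the conditions in Saltman's classification \cite{Saltman07} of the nodes of a ramification divisor.

\smallskip

Let $z$ be balanced and $x \in \Sigma(z)$. We call $x$ a \textbf{node} if near $x$ the support consists of two curves $Y_1 = \{u=0\}$ and $Y_2 = \{v=0\}$, where $u,v$ generate the maximal ideal of $\cO_{X,x}$. We fix $u$ and $v$. Then $z_{Y_2}$ and $z_{Y_1}$ have residues $c_x$ and $-c_x$ at $x$, for some $c_x \in \rH^0(\bF(x),\Lambda(-1))$. Over the completions of $\bF(Y_1)$ and $\bF(Y_2)$ at $x$, the characters $z_{Y_1} + c_x\cdot(v)$ and $z_{Y_2} - c_x\cdot(u)$ are unramified, so they have values at $x$. We put
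\[
m_x = \big(z_{Y_1} + c_x\cdot(v)\big)(x) - \big(z_{Y_2} - c_x\cdot(u)\big)(x) \ \in \rH^1(\bF(x),\Lambda),
\]
and we say that the node is \textbf{matched} if $m_x = c_x \cdot (\varepsilon)$ for some $\varepsilon \in \bF(x)^\ast$. If $c_x$ has order $N$, then the node is automatically matched, by Kummer theory.

\subsection{Two lifting lemmas}

\begin{lem} \label{lem:sections}
Let $A \subset X$ be a reduced curve with ideal sheaf $I$, let $Z \subset X$ be a finite set of closed points, and let $L$ and $H$ be line bundles with $H$ ample. For $d \gg 0$, every section $s_0$ of $L \otimes H^d$ over $A$ extends to a section $s$ over $X$. Moreover, given local extensions $s_x$ of $s_0$ at the points $x \in Z$, we can achieve $s \equiv s_x$ modulo $\fm_x I_x$.
\end{lem}
\begin{pro}
The data define a section over the closed subscheme with ideal $I' = I \prod_{x \in Z} \fm_x$, and $\rH^1(X,I' \otimes L \otimes H^d) = 0$ for $d \gg 0$.
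\end{pro}

In particular, $s$ can be made non-zero at the points of $Z \setminus A$. If $x \in Z$ is a smooth point of $A$ and a zero of $s_0$, then $\divisor(s)$ can be made smooth at $x$, by adding a local equation of $A$ to $s_x$ if necessary.

The second lemma is due to Saltman \cite{Saltman82}. We recall the proof by tori.

\begin{lem} \label{lem:saltman}
Let $R$ be a semilocal $\bF$-algebra and $I \subset R$ an ideal. Then $\rH^1(R,\Lambda) \to \rH^1(R/I,\Lambda)$ is surjective.
\end{lem}
\begin{pro}
By \cite{CTS} Proposition 1.3, there is an exact sequence $0 \to \Lambda \to S \to P \to 0$ over $\bF$ with a flasque torus $S$ and a quasi-trivial torus $P$. A flasque torus that is split by a cyclic extension is a direct factor of a quasi-trivial torus \cite{EM}. Hence $\rH^1(R/I,S) = 0$, and $P(R/I)$ maps onto $\rH^1(R/I,\Lambda)$. Since units lift along surjections of semilocal rings, $P(R)$ maps onto $P(R/I)$.
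\end{pro}

\subsection{Matching the nodes}

\begin{prop} \label{prop:matching}
Let $z$ be a balanced system such that $\Sigma(z)$ consists of nodes. Then there is $\gamma \in \Br(K)[N]$ such that $\Sigma(z - \partial\gamma)$ consists of matched nodes of $z - \partial\gamma$.
\end{prop}
\begin{pro}
Let $\Sigma = \Sigma(z)$, and let $x_0 \in \Sigma$ be an unmatched node with curves $Y_1$ and $Y_2$ as above. We will match $x_0$ without affecting the other points of $\Sigma$, at the cost of one new node which is matched. The proposition then follows by induction.

\smallskip

\textit{Step 1: an auxiliary point.} Choose $g \in K^\ast$ such that the support of $\divisor(g) - Y_1$ is disjoint from $\Sigma$. Let $\bF' = \bF(\mu_N)$ and $\Delta = \Gal(\bF'/\bF)$, let $X'$ and $K'$ be obtained by base change to $\bF'$, and fix a generator $\eta$ of $\rH^0(\bF',\Lambda(-1))$. Let $A \subset X'$ be the preimage of the support of $\divisor(g)$. We pick a point $x_0' \in X'$ above $x_0$. It is a smooth point of $A$, and we let $Y'$ be the component of $A$ through it. Corestriction is surjective on $\rH^1$ of finite fields, so there is $\varepsilon \in \bF(x_0')^\ast$ with
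\[
\cores_{\bF(x_0')/\bF(x_0)} \big(\eta\cdot(\varepsilon)\big) = m_{x_0}.
\]
Let $T$ consist of the singular points of $A$ and the points of $A$ above $\Sigma$. We claim that there is a rational function $\ph$ on $A$, equal to $1$ on all components other than $Y'$, with the following properties.
\begin{enumerate}
\item[(a)] $\ph$ is a unit in the local ring of $A$ at each point of $T$. Its value is $\varepsilon$ at $x_0'$, and $1$ at the other points of $T$.
\item[(b)] $\divisor(\ph) = y' + N E$ for a divisor $E$ and a closed point $y' \in Y'$ with trivial stabilizer in $\Delta$.
\item[(c)] The image $y \in X$ of $y'$ is a smooth point of the union of the supports of $z$ and $\divisor(g)$. The support of $E$ avoids $T$ and all points above $y$.
\end{enumerate}
Indeed, (a) follows from a congruence modulo a sufficiently large modulus $\mathfrak f$ on the normalization of $Y'$, supported above $T$. Let $\ph_0$ satisfy this congruence. The ray class group of $\bF(Y')$ for $\mathfrak f$ is finite modulo $N$. By Chebotarev's theorem, the places with the same class as $\divisor(\ph_0)$ in this finite quotient have positive Dirichlet density. The places with non-trivial stabilizer in $\Delta$ have degree $>1$ over $\bF(Y_1)$, hence density $0$, and the condition on $y$ in (c) excludes only finitely many. So we can write
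\[
\divisor(\ph_0) = y' + NE + \divisor(\ph_1)
\]
with $y'$ as required and $\ph_1 \equiv 1$ modulo $\mathfrak f$. Moving $E$ in its ray class gives the rest of (c), and we take $\ph = \ph_0/\ph_1$.

\smallskip

\textit{Step 2: the class $\gamma$.} Choose a section $t$ of an ample line bundle on $X'$ that vanishes on the support of $E$, but not on a whole component of $A$, nor at a point of $T$, nor at a point above $\Sigma \cup \{y\}$. For large $d$, the section $\ph t^{Nd}$ is regular on $A$, and its zeros form a finite set of smooth points of $A$ that does not depend on $d$. By Lemma~\ref{lem:sections} it extends to a section $s$ on $X'$ such that $\divisor(s)$ is smooth at these zeros and contains no point above $\Sigma$. We set
\[
\gamma' = (g) \cup \big(\eta \cdot (s/t^{Nd})\big) \in \Br(K')[N], \qquad \gamma = \cores_{K'/K}(\gamma').
\]
By \eqref{eq:cupresidue}, the residue of $\gamma'$ is $\eta\cdot(\ph)$ along $Y'$, it is $-\ord_S(s)\, \eta\cdot(g|_S)$ along a component $S$ of $\divisor(s)$, and it is zero along all other curves.

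By (b), the character on $Y'$ ramifies only at $y'$, with residue $\eta$. The character on $S$ can ramify only at a point of $S \cap A$. There $\divisor(s)$ and $A$ are both smooth, so the order of $g|_S$ is a multiple of the order of $s|_A$. The latter is divisible by $N$ except at $y'$, where it equals $1$. Therefore $\Sigma(\partial\gamma') = \{y'\}$.

\smallskip

\textit{Step 3: the new system.} Among the points above $y$, the section $s$ vanishes only at $y'$, and $\bF(y') = \bF(y)$. Since $X' \to X$ is \'etale, the image of $\divisor(s)$ in $X$ is smooth at $y$ and transversal to $Y_1$ there. Hence
\[
\Sigma(z - \partial\gamma) = \Sigma \cup \{y\},
\]
and $y$ is a node with $c_y = \pm\eta$. As $\eta$ has order $N$, this node is matched.

The image of $\divisor(s)$ avoids $\Sigma$. So near $\Sigma$ the only change is that $z_{Y_1}$ is replaced by $z_{Y_1} - \cores(\eta\cdot(\ph))$. By (a), the subtracted character is unramified at the points of $\Sigma \cap Y_1$, with value $m_{x_0}$ at $x_0$ and value $0$ at the others. Thus $m_{x_0}$ becomes $0$, while all $c_x$ and the remaining $m_x$ for $x \in \Sigma$ stay the same.
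\end{pro}

\subsection{Extending a system to a character of \texorpdfstring{$K$}{K}}

\begin{prop} \label{prop:extension}
Let $z$ be a balanced system with support $D$ such that $\Sigma(z)$ consists of matched nodes. Then there is a character $\chi \in \rH^1(K,\Lambda)$ such that
\begin{enumerate}
\item[(i)] $\chi$ is unramified along each component $Y$ of $D$, with $\chi|_Y = z_Y$, and
\item[(ii)] the branch curve of $\chi$ is smooth at the points of $\Sigma(z)$.
\end{enumerate}
\end{prop}
\begin{pro}
Let $T$ consist of $\Sigma = \Sigma(z)$ and one smooth point of $D$ on each component. For $x \in \Sigma$ we write $m_x = c_x\cdot(\varepsilon_x)$, and we let $\tilde x$ be the tautological rational point of $X \times_\bF \bF(x)$ above $x$. By the Chinese remainder theorem there is $a_x \in K\bF(x)$ that is regular at $\tilde x$ with
\[
a_x \equiv u + \varepsilon_x v^{N-1} \mod \fm_{\tilde x}^{N},
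\]
and that is a unit at all other points above $T$. We put
\[
\psi = \sum_{x \in \Sigma} \cores_{K\bF(x)/K} \big(c_x\cdot(a_x)\big) \in \rH^1(K,\Lambda).
\]
This character is unramified near the points of $T \setminus \Sigma$, hence along the components of $D$. Over the henselization of $X$ at $x \in \Sigma$, it is the sum of $c_x\cdot(a_x)$ and an unramified character $\psi_x$. In particular its branch curve is smooth at $x$. Over the completions of $\bF(Y_1)$ and $\bF(Y_2)$ at $x$ we find
\[
\psi|_{Y_1} = c_x\cdot(\varepsilon_x) - c_x\cdot(v) + \psi_x, \qquad \psi|_{Y_2} = c_x\cdot(u) + \psi_x.
\]
Therefore the characters $z_Y - \psi|_Y$ are unramified at all points of $T$, and at $x \in \Sigma$ the two values differ by $m_x - c_x\cdot(\varepsilon_x) = 0$.

Let $R$ be the semilocal ring of $X$ at $T$, and let $I \subset R$ be the ideal of $D$. We have just seen that the $z_Y - \psi|_Y$ define a $\Lambda$-torsor over the normalization of $R/I$ whose two fibres above each node are isomorphic. So they come from a class in $\rH^1(R/I,\Lambda)$. By Lemma~\ref{lem:saltman} this class lifts to $\chi_0 \in \rH^1(R,\Lambda)$, and $\chi = \psi + \chi_0$ satisfies (i) and (ii).
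\end{pro}

\subsection{Proof of Theorem~\ref{thm:removing}}
Since the support has strict normal crossings, $\Sigma(z)$ consists of nodes. By Proposition~\ref{prop:matching} we may replace $z$ by a balanced system for which $\Sigma = \Sigma(z)$ consists of matched nodes. Its support $D$ may have arbitrary singularities outside $\Sigma$. Let $\chi$ be as in Proposition~\ref{prop:extension}.

We blow up points outside $\Sigma$ until the strict transform of $D$ is smooth outside $\Sigma$, and we extend $z$ by zero on the exceptional curves. The system stays balanced, and every flag of the old surface is a flag of the new one, with the same map $\partial_e$. Hence we may assume that $D$ is smooth outside $\Sigma$.

Let $A$ be the reduced branch curve of $\chi$ on this surface. It has no component in common with $D$, and it is smooth at the points of $\Sigma$. If $A$ is empty, then so is $\Sigma$, and we are done. Otherwise, let $g$ be a section of $\cO_X(D)$ with divisor $D$. Choose a section $t$ of an ample line bundle $H$ that vanishes neither on a component of $A$ nor at a singular point of $A$. For large $d$, Lemma~\ref{lem:sections} provides a section $s$ of $\cO_X(D) \otimes H^{Nd}$ such that
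\[
s|_A = g\, t^{Nd}|_A, \quad \text{ and $\divisor(s)$ is smooth at each of its points on $A$.}
\]
To see this, let $x \in A$ be a zero of $gt$. If $x \in \Sigma$ or $t(x) = 0$, then $A$ is smooth at $x$, and the remark after Lemma~\ref{lem:sections} applies. In the remaining case $D$ is smooth at $x$ and $t(x) \neq 0$, so we can prescribe $s_x = gt^{Nd}$.

We now take
\[
\gamma = (g\,t^{Nd}/s) \cup \chi \in \Br(K)[N].
\]
The function $gt^{Nd}/s$ restricts to $1$ on each component of $A$, so by \eqref{eq:cupresidue} the class $\gamma$ has no residue there. For $Y \not\subset A$ we have $z_Y = \ord_Y(g)\, \chi|_Y$, and \eqref{eq:cupresidue} gives
\[
(z - \partial\gamma)_Y = \ord_Y(s)\, \chi|_Y.
\]
By purity, $\chi$ lies in $\rH^1(X \setminus A,\Lambda)$, so $\Sigma(z - \partial\gamma)$ is contained in $A$. On the other hand, $z - \partial\gamma$ is balanced, and its support is contained in $\divisor(s)$, which is smooth where it meets $A$. Hence $\Sigma(z - \partial\gamma)$ is empty. \hfill $\square$

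%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The structure of the Brauer group}

\subsection{The subgroups of height \texorpdfstring{$\omega$}{omega} and \texorpdfstring{$\omega 2$}{omega 2}}

We combine the two previous sections to obtain Theorem C.

\begin{thm} \label{thm:ulmsubgroups}
Let $B = \Br(K)\{p\}$. Then we have
\begin{enumerate}
\item $p^\omega B = \{\alpha \in B \ ; \ \partial_e\alpha = 0 \text{ for all flags } e\}$,
\item $p^{\omega 2}B = \{\alpha \in B \ ; \ \partial_Y \alpha \text{ is constant for all } Y\}$,
\item $p^{\omega 2}B/\Div(B) \cong \Gamma_p(K)$, and this group is finite.
\end{enumerate}
\end{thm}
\begin{pro}
(1) follows from Corollary~\ref{cor:localglobal}, because the groups $C_e$ are finite.

\smallskip

(2) Let $B_0$ be the group on the right. By purity, $B_0$ is the preimage of $\Br(\ov X)\{p\}$ under $B \to \Br(\ov K)\{p\}$. Since $\Br(\ov X)\{p\}$ is a birational invariant, $B_0$ does not depend on the model $X$.

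By (1), the map $\partial_Y$ sends $p^\omega B$ into the group of everywhere unramified $p$-primary characters of $\bF(Y)$. By class field theory, this group is finite modulo the constant characters. Every homomorphism from $p^\omega B$ to a finite $p$-group kills $p^{\omega 2}B$, and therefore $p^{\omega 2}B \subseteq B_0$.

Conversely, let $\alpha \in B_0$ and $N = p^n > 1$. By (1) we have $\alpha = N\beta$ for some $\beta \in B$. After blowing up $X$ we may assume that the curves $Y$ with $\partial_Y\beta \neq 0$ form a divisor with strict normal crossings. The constant characters of $\bF(Y)$ form a divisible group, so for each of these curves there is a constant character $\kappa_Y$ with $N\kappa_Y = \partial_Y\alpha$. The characters
\[
z_Y = \partial_Y\beta - \kappa_Y \in \rH^1(\bF(Y),\bQ_p/\bZ_p)[N] = \rH^1(\bF(Y),\bZ/N\bZ)
\]
form a system $z$ with $\partial_e z = \partial_e\beta$ for all flags $e$. It is balanced by \eqref{eq:reciprocity}. Theorem~\ref{thm:removing} provides $\gamma \in B[N]$ with the same double residues. Now $\beta - \gamma$ lies in $p^\omega B$ by (1), and $\alpha = N(\beta - \gamma)$. Thus $\alpha \in p^{\omega + n}B$ for all $n$.

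\smallskip

(3) As $G \cong \hat\bZ$, the Hochschild--Serre spectral sequence gives an exact sequence
\[
0 \to (\ov K^\ast \otimes \bQ_p/\bZ_p)_G \to B \to \Br(\ov K)\{p\}^G \to 0.
\]
Hence $B_0 \to \Br(\ov X)\{p\}^G$ is surjective with divisible kernel. This surjection splits, and since $\Div(B) = \Div(B_0)$ by (2), it induces the asserted isomorphism. The group $\Br(\ov X)[p]$ is a quotient of the finite group $\rH^2(\ov X,\mu_p)$. So $\Br(\ov X)\{p\}^G$ is the sum of a divisible group and a finite group.
\end{pro}

\subsection{The remaining invariants}

\begin{lem} \label{lem:subfield}
For every prime $p$, including $p = \ell$, the field $K$ is a finite extension of degree prime to $p$ of a rational function field $\bF(t_1,t_2)$.
\end{lem}
\begin{pro}
Let $H$ be ample on $X$, and let $x$ be a closed point of degree prime to $p$. On the blow-up at $x$, with exceptional curve $E$, the divisor $L = dH - E$ is ample when $d$ is a large multiple of $p$. Its self-intersection $d^2H^2 - \deg(x)$ is prime to $p$. We choose successively three sections of large prime-to-$p$ multiples of $L$: the first non-zero, the second non-zero on each component of the divisor of the first, and the third non-zero at their common zeros. Suitable powers are sections of a single multiple $mL$, with $m$ prime to $p$. They define a finite morphism to $\bP^2$ of degree $m^2L^2$.
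\end{pro}

\begin{prop} \label{prop:lower}
Let $B = \Br(K)\{p\}$ and let $m \geq 0$ be an integer.
\begin{enumerate}
\item If $m+1 = \ord_p(q^r-1)$ for some $r \geq 1$, then $U_m(B) = \aleph_0$. Otherwise $U_m(B) = 0$.
\item $U_{\omega + m}(B) = \aleph_0$.
\item The divisible rank of $B$ is $\aleph_0$. The group $\Br(K)\{\ell\}$ is divisible, of divisible rank $\aleph_0$.
\end{enumerate}
\end{prop}
\begin{pro}
Let $k_0 = \bF(t_1)$ and $K_0 = k_0(t_2) \subseteq K$ be as in Lemma~\ref{lem:subfield}. By restriction and corestriction, $\Br(K_0)\{p\}$ is a direct summand of $B$. Faddeev's split exact sequence, see \cite{GS} \S6.9, gives
\[
\Br(K_0)\{p\} \cong \Br(k_0)\{p\} \oplus \bigoplus_P \rH^1(k_0(P),\bQ_p/\bZ_p),
\]
where $P$ ranges over the closed points of the affine line over $k_0$. Every global function field $L \supseteq \bF$ is isomorphic to $k_0(P)$ for infinitely many $P$. As $B$ is countable, we conclude that $U_\lambda(B) = \aleph_0$ as soon as $U_\lambda(\rH^1(L,\bQ_p/\bZ_p)) \neq 0$ for one such $L$.

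\smallskip

(1) If $U_m(B) \neq 0$, then some $\alpha \in p^mB$ of order $p$ is not divisible by $p^{m+1}$. By Corollary~\ref{cor:localglobal} there is a flag $e$ such that $\partial_e\alpha \in (p^mC_e)[p]$ does not lie in $p^{m+1}C_e$. Since $C_e$ is cyclic, its order is $p^{m+1}$, which means $m+1 = \ord_p(|\bF(e)|-1)$.

Conversely, let $m+1 = \ord_p(q^r-1)$ and $L = \bF_{q^r}(t)$. The Kummer character of $t$ of order $p^{m+1}$ is sent by the residue at $t=0$ to a generator of $\rH^0(\bF_{q^r},\bQ_p/\bZ_p(-1)) \cong \bZ/p^{m+1}\bZ$. So it generates a direct summand of $\rH^1(L,\bQ_p/\bZ_p)$.

\smallskip

(2) The subgroup $p^\omega \rH^1(L,\bQ_p/\bZ_p)$ consists of the everywhere unramified characters. One inclusion holds because the residues lie in finite groups. For the other, an unramified character is locally divisible by $N = p^n$, so the obstruction to dividing it by $N$ lies in $\Sha^2(L,\bZ/N\bZ)$. By Poitou--Tate duality, \cite{NSW} (8.6.7), this group is dual to $\Sha^1(L,\mu_N)$, which vanishes because $L(\mu_N)/L$ is cyclic.

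For the function field $L$ of an elliptic curve $E/\bF_{q^r}$ we thus find
\[
p^\omega \rH^1(L,\bQ_p/\bZ_p) \cong \bQ_p/\bZ_p \oplus E(\bF_{q^r})\{p\}.
\]
For large $r$ there is an integer $a$, prime to $\ell$, with $a^2 < 4q^r$ and $\ord_p(q^r + 1 - a) = m+1$. By \cite{Waterhouse} Theorem 4.1 it is the trace of the Frobenius $\pi$ of some $E/\bF_{q^r}$. After an isogeny, the $p$-adic Tate module of $E$ is free of rank $1$ over $\bZ_p[\pi]$. Then $E(\bF_{q^r})\{p\} \cong \bZ_p[\pi]/(\pi-1) \cong \bZ/p^{m+1}\bZ$, as needed.

\smallskip

(3) For every prime $p$, including $\ell$, the group $\Br(k_0)\{p\}$ has infinite divisible rank by class field theory, and it embeds into $\Br(K)$ for $k_0$ chosen as above. The Brauer group of any field of characteristic $\ell$ is $\ell$-divisible, see \cite{GS} Chapter 9.
\end{pro}

By Theorem~\ref{thm:ulmsubgroups} (3) we have $U_{\omega 2 + m}(B) = U_m(\Gamma_p(K))$, and all later invariants vanish. In particular, the Ulm length of $B$ is $\omega 2 + c$, where $p^c$ is the exponent of $\Gamma_p(K)$.

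\begin{thm} \label{thm:classification}
Let $K$ and $K'$ be function fields of surfaces, with fields of constants of order $\ell^f$ and $\ell'^{f'}$. Then $\Br(K) \cong \Br(K')$ if and only if $\ell = \ell'$, and for all $p \neq \ell$ we have $\ord_p(f) = \ord_p(f')$ and $\Gamma_p(K) \cong \Gamma_p(K')$.
\end{thm}
\begin{pro}
By Proposition~\ref{prop:lower}, the characteristic is the only prime at which $\Br(K)$ is divisible. So we may assume $\ell = \ell'$. Let $p \neq \ell$. The number $\ord_p(\ell^j-1)$ is positive precisely when $j$ is a multiple of the order of $\ell$ modulo $p$, and this order is prime to $p$. For such $j$ it is a strictly increasing function of $\ord_p(j)$. Hence the set of positive integers of the form $\ord_p(\ell^{fr}-1)$ determines $\ord_p(f)$ and is determined by it. The assertion now follows from Proposition~\ref{prop:lower}, Theorem~\ref{thm:ulmsubgroups} (3) and Ulm's theorem.
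\end{pro}

\subsection{Applications to curves over global function fields}
From now on $k$ is a global function field with field of constants $\bF$.

\begin{cor} \label{cor:rational}
A function field in one variable $K/k$ satisfies $\Br(K) \cong \Br(k(t))$ if and only if $\Gamma_p(K) = 0$ for all $p \neq \ell$.
\end{cor}
\begin{pro}
Both fields have $\bF$ as their field of constants. A ruled surface over $\ov\bF$ has trivial Brauer group, so $\Gamma_p(k(t)) = 0$.
\end{pro}

\begin{cor} \label{cor:sha}
Let $C/k$ be a smooth, projective, geometrically connected curve with a rational point and Jacobian $J$. Let $X$ be a smooth projective model of $K = k(C)$. Then
\[
\Sha(J/k)\{p\} \cong \Br(X)\{p\} \subseteq p^{\omega 2}\Br(K)\{p\}.
\]
Assume in addition that
\begin{enumerate}
\item[(i)] $\NS(\ov X) \otimes \bZ_p$ is torsion free and its intersection form is unimodular, and
\item[(ii)] $G$ acts on $\NS(\ov X) \otimes \bZ_p$ through a group of order prime to $p$.
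\end{enumerate}
Then $\Gamma_p(K) \cong \Sha(J/k)\{p\}/\Div(\Sha(J/k)\{p\})$.
\end{cor}
\begin{pro}
The first isomorphism is due to Artin and Grothendieck, see \cite{TateBourbaki} Theorem 3.1. The inclusion is a case of Theorem~\ref{thm:ulmsubgroups} (2). It remains to show $\Br(X)\{p\} = \Br(\ov X)\{p\}^G$. By (i), cup product with divisor classes splits the sequence of $G$-modules
\[
0 \to \NS(\ov X) \otimes \bQ_p/\bZ_p \to \rH^2(\ov X,\mu_{p^\infty}) \to \Br(\ov X)\{p\} \to 0.
\]
Also by (i), the group $\rH^1(\ov X,\mu_{p^\infty})$ is the $p$-primary torsion of the Picard variety. Lang's theorem then gives $\rH^2(X,\mu_{p^\infty}) = \rH^2(\ov X,\mu_{p^\infty})^G$, and it shows that $\Pic(X)$ maps onto $\NS(\ov X)^G$. By (ii), the image of $\Pic(X) \otimes \bQ_p/\bZ_p$ is therefore all of $(\NS(\ov X) \otimes \bQ_p/\bZ_p)^G$. Dividing by this image proves the claim.
\end{pro}

\subsection{Products of curves}

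\begin{lem} \label{lem:product}
Let $X = C_1 \times C_2$ be a product of curves over $\bF$. Then
\[
|\Gamma_p(K)| = \prod |1 - \lambda/\mu|_p^{-1}.
\]
Here $\lambda$ and $\mu$ range, with multiplicity, over the Frobenius eigenvalues of $C_1$ and $C_2$ in $\ov{\bQ}_p$ such that $\lambda/\mu$ is not a root of unity. Each factor is at least $1$.
\end{lem}
\begin{pro}
The cohomology of $\ov X$ is torsion free. So $\Br(\ov X)\{p\} = T \otimes \bQ_p/\bZ_p$ for the lattice $T = \rH^2(\ov X,\bZ_p(1))/(\NS(\ov X) \otimes \bZ_p)$. By the K\"unneth formula, the eigenvalues of Frobenius on $\rH^2(\ov X,\bZ_p(1))$ are $1$, $1$ and all ratios $\lambda/\mu$, and they are $p$-adic units. By Tate's theorem \cite{Tate}, the eigenvalues on $\NS(\ov X)$ are exactly the roots of unity among them. Hence $(T \otimes \bQ_p/\bZ_p)^G$ is finite of the stated order.
\end{pro}

\begin{cor} \label{cor:unbounded}
For every $k$ and every $p \neq \ell$, the order of $\Gamma_p(K)$ is unbounded as $K$ ranges over the function fields in one variable over $k$.
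\end{cor}
\begin{pro}
Let $E/\bF$ be an ordinary elliptic curve with Frobenius eigenvalues $\pi$ and $\bar\pi$. The $p$-adic unit $\pi/\bar\pi$ is not a root of unity. Given $r$, choose $n \geq 1$ with $|1 - (\pi/\bar\pi)^n|_p \leq p^{-r}$. Let $A$ be the Weil restriction of $E \times_\bF \bF_{q^n}$ to $\bF$. By Proposition~\ref{prop:bertini} there is a smooth geometrically connected curve $C_0 \subseteq A$ that contains $A[p]$. It has a rational point, and its Jacobian maps onto $A$, because the image is an abelian subvariety containing $A[p]$. So the numbers $\zeta\bar\pi$ with $\zeta^n = 1$ are among the Frobenius eigenvalues of $C_0$. For $K_0 = \bF(E \times C_0)$, Lemma~\ref{lem:product} gives
\[
|\Gamma_p(K_0)| \geq \prod_{\zeta^n = 1} |1 - \pi/(\zeta\bar\pi)|_p^{-1} = |1 - (\pi/\bar\pi)^n|_p^{-1} \geq p^r.
\]

It remains to bring in $k$. Let $u,v$ be regular parameters at a rational point of $E \times C_0$, and put $t = u/v$. The exceptional curve of the blow-up at this point defines a rational place of $K_0/\bF(t)$, so this extension is regular. By the Riemann--Roch theorem we can write $k$ as a finite extension of $\bF(t)$ of degree prime to $p$. Then $K = K_0 \otimes_{\bF(t)} k$ is a function field in one variable over $k$, and $[K:K_0]$ is prime to $p$. Thus $\Br(K_0)\{p\}$ is a direct summand of $\Br(K)\{p\}$. By Theorem~\ref{thm:ulmsubgroups} (3), the group $\Gamma_p(K_0)$ is a direct summand of $\Gamma_p(K)$.
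\end{pro}

\subsection{An example: two elliptic curves over \texorpdfstring{$\bF_2$}{F2}} \label{sec:example}
The curves
\[
E : y^2 + xy = x^3 + 1, \qquad E' : y^2 + y = x^3 + x + 1
\]
have $4$ and $1$ rational points over $\bF_2$. Their Frobenius polynomials are $T^2 + T + 2$ and $T^2 - 2T + 2$. We put $k = \bF_2(E)$ and $K = k(E')$, so that $X = E \times E'$.

\begin{prop}
The groups $\Br(K)\{p\}$ and $\Br(k(t))\{p\}$ are isomorphic for all $p \neq 3$. The group $B = \Br(K)\{3\}$ has Ulm length $\omega 2 + 1$, and
\[
3^{\omega 2}B/\Div(B) \cong \Sha(E'/k)\{3\} \cong \bZ/3\bZ \times \bZ/3\bZ.
\]
\end{prop}
\begin{pro}
Since $E$ is ordinary and $E'$ is supersingular, no ratio $\lambda/\mu$ in Lemma~\ref{lem:product} is a root of unity. The two Frobenius polynomials have resultant $18$, so $\prod (1-\lambda/\mu) = 9/2$. Hence $\Gamma_p(K) = 0$ for $p > 3$, and $\Gamma_3(K) = \Br(\ov X)\{3\}^G$ has order $9$. With Proposition~\ref{prop:lower} and Ulm's theorem this proves the first assertion.

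Modulo $3$ both polynomials equal the irreducible polynomial $T^2 + T + 2$. Therefore
\[
\Br(\ov X)[3]^G = \Hom_G(E[3],E'[3])
\]
has $9$ elements, and $\Gamma_3(K) \cong \bZ/3\bZ \times \bZ/3\bZ$. Finally, $\NS(\ov X)$ is a hyperbolic plane with trivial $G$-action. So the proof of Corollary~\ref{cor:sha} identifies $\Sha(E'/k)\{3\}$ with $\Br(\ov X)\{3\}^G$.
\end{pro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
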